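\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ups}{\upsilon}

\begin{document}
\title{A Short Proof of the Shape Theorem for Supercritical Spatial SIR Epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zheng and Zhu found the speed at which a supercritical SIR epidemic crosses a planar lattice of large villages, and the proportion of each village that is infected as the front passes. We give a short proof of their theorem in full. A relay of groups of infected individuals, all of one fixed size, produces a fast chain of infections between two distant villages. Uniqueness of the infinite percolation cluster then turns this one chain into the infection of the correct proportion of the target village. The argument also yields their limits for the survival probability and the ultimate proportion of infection.
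\end{abstract}

\section{Introduction}

\subsection{Spatial SIR Model}
In an SIR epidemic, a susceptible individual who catches the disease is infectious for one time step and immune afterwards. Lalley \cite{La09} proposed a spatial version with a village $V_x=\{x\}\times\{1,\dots,N\}$ at each $x\in\Z^2$. Fix $\theta>0$ and put
\[
\lambda=1+\theta,\qquad p=\frac{\lambda}{5N},
\]
where $N\ge\lambda/5$. An infected individual passes the disease independently, with probability $p$, to each susceptible individual in its own village and the four adjacent ones.

Let $S_t(x)$, $I_t(x)$ and $R_t(x)$ count the susceptible, infected and recovered members of $V_x$ at time $t$. Write $|x|$ for the $\ell_1$ norm and $\tilde f(x)=\sum_{|y-x|\le1}f(y)$. Then $R_{t+1}=R_t+I_t$, and given the past, the variables $I_{t+1}(x)$ are independent with
\begin{equation}\label{eq:step}
I_{t+1}(x)\sim\mathrm{Bin}\bigl(S_t(x),\,1-(1-p)^{\tilde I_t(x)}\bigr).
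\end{equation}
Unless we say otherwise, nobody is immune at first; we set $R_t=0$ for $t\le0$. The initially infected set $A$ lies in $V_0$ and satisfies one of two conditions:
\begin{itemize}
\item IC1: $\#A=1$;
\item IC2: $\#A/N\to\gamma$ as $N\to\infty$, for a fixed $\gamma\in(0,1]$.
\end{itemize}

\subsection{Main Results}
Zheng and Zhu \cite{ZZ} determined, for large $N$, whether the epidemic survives, how fast it travels, and how many people it reaches. The four theorems below are theirs, numbered as in the arXiv version of \cite{ZZ}. Our contribution is the proof, above all that of the main result, Theorem~\ref{thm:speed}.

We begin with survival. Let $\Sv$ be the event that the epidemic never ends, and let $q_N=P(\Sv)$. Let $\iota\in(0,1)$ solve $1-\iota=e^{-\lambda\iota}$; this is the survival probability of a Galton--Watson process with Poisson$(\lambda)$ offspring.

\begin{thm}\label{thm:surv}
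As $N\to\infty$, $q_N\to\iota$ under IC1 and $q_N\to1$ under IC2.
\end{thm}

To describe the speed, set $h(t)=t\log t+(1-t)\log(1-t)$ and
\[
a(\phi)=\frac{\min(|\sin\phi|,|\cos\phi|)}{|\sin\phi|+|\cos\phi|}.
\]
For $0\le v\le t\le1$, let
\[
g(t,v,\phi)=h(t)+t\,h\Bigl(\frac12-\frac v{2t}\Bigr)+t\,h\Bigl(\frac12-\frac{(1-2a(\phi))v}{2t}\Bigr),
\]
with $g(0,0,\phi)=0$, and define
\[
G(v,\phi)=\min_{v\le t\le1}g(t,v,\phi),\qquad
\ups(\phi)=\max\{v\in[0,1]:G(v,\phi)\le\log(\lambda/5)\}.
\]
We check in Section~\ref{sec:brw} that $G$ increases strictly and continuously in $v$, from $-\log5$ to $h(a(\phi))$. Thus $\ups(\phi)=1$ if $h(a(\phi))\le\log(\lambda/5)$, and otherwise $\ups(\phi)$ is the root of $G(\cdot,\phi)=\log(\lambda/5)$, as in \cite{ZZ}.

Under IC1, let $P^*=P(\,\cdot\mid\Sv)$, which is defined when $q_N>0$. Under IC2, let $P^*=P$. A sequence $(x_k)$ in $\Z^2$ \emph{has direction} $\phi$ if $|x_k|\to\infty$ and $\arg x_k\to\phi$.

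\begin{thm}\label{thm:speed}
Let $\theta>0$ and $\eps>0$, and assume IC1 or IC2.
\begin{enumerate}
\item[(i)] For every $N$, every $\phi$ and every sequence $(x_k)$ with direction $\phi$,
\[
\lim_{k\to\infty}P^*\bigl(R_{\lfloor|x_k|(\ups(\phi)^{-1}-\eps)\rfloor}(x_k)>0\bigr)=0.
\]
\item[(ii)] There is $N_0$ such that for every $N\ge N_0$, every $\phi$ and every sequence $(x_k)$ with direction $\phi$,
\[
\limsup_{k\to\infty}P^*\Bigl(\Bigl|\frac{R_{\lfloor|x_k|(\ups(\phi)^{-1}+\eps)\rfloor}(x_k)}{N}-\iota\Bigr|>\eps\Bigr)<\eps.
\]
\end{enumerate}
\end{thm}

In words, a distant village $x$ is untouched until shortly before time
\[
\tau(x):=|x|/\ups(\arg x),
\]
and shortly after that time a fraction close to $\iota$ of it has had the disease. We use this notation for all $x\in\mathbb{R}^2$, with $\tau(0)=0$.

The difficulty lies in part (ii), where $N$ stays fixed while the distance grows. The only earlier proof we know is that of \cite{ZZ}. It passes to a nonlinear deterministic limit of the infected proportions, counts paths confined to boxes by reflection, and compares with dependent oriented percolation. This shows that some positive proportion is infected on time. A nonlinear recursion in a half-plane then raises that proportion to $\iota$, and a restart argument reduces IC1 to IC2.

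Two observations let us omit these steps. First, the disease can be carried by groups whose size $K$ does not depend on $N$. Such groups use up a negligible part of each village, so they reproduce like a branching random walk and their paths need not be confined. Second, one fast chain of infections is enough. Members of a village who lie in the infinite percolation cluster are at finite distance from one another, and this distance does not grow, in law, as the village moves away. This gives the full proportion and both initial conditions at once.

The tools themselves are classical. Approximating by a branching random walk and then comparing with oriented percolation is the method of Bramson, Durrett and Swindle \cite{BDS} for the long-range contact process. Penrose \cite{Pe93} used it to prove the analogue of Theorem~\ref{thm:surv} for spread-out percolation; see also \cite{BJR}. Our relay is a timed, point-to-point version of that method, explored dynamically in the manner of Grimmett and Marstrand \cite{GM}. The contour estimate is of the kind found in Durrett \cite{Du84}. Absorbing the two ends of a path into stationary random errors goes back to Cox and Durrett \cite{CD81,CD88}. The path count in Lemma~\ref{lem:mean} and the proof of part (i) follow \cite{ZZ}.

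The last two theorems concern $R_\infty(x)=\lim_{t\to\infty}R_t(x)$.

\begin{thm}\label{thm:final1}
Under IC1, for every $\eps>0$ and all large $N$,
\[
\sup_{x\in\Z^2}P^*\bigl(|R_\infty(x)/N-\iota|>\eps\bigr)<\eps .
\]
\end{thm}

\begin{thm}\label{thm:final2}
Under IC2, $R_\infty(x)/N\to f(x)$ in probability for each $x$, where $f$ is the unique function $\Z^2\to[0,1]$ with
\begin{equation}\label{eq:f}
1-f(x)=(1-\gamma)^{\mathbf 1\{x=0\}}\exp\bigl(-\lambda\tilde f(x)/5\bigr),\qquad x\in\Z^2,
\end{equation}
and $0^0=1$. Moreover, for every $\eps>0$ and all large $N$,
\[
\limsup_{|x|\to\infty}P\bigl(|R_\infty(x)/N-\iota|>\eps\bigr)<\eps .
\]
\end{thm}

The paper \cite{ZZ} also describes the individual layers of the front when $\theta>1.5$, and states extensions to other infection kernels. We do not treat those results.

\subsection{Connection to percolation}
Join two distinct individuals by an edge if their villages are equal or adjacent, and declare edges open independently with probability $p$. Let $d$ be the graph distance along open edges. Starting from $A$, test each member of the current generation against all its neighbours not yet reached, and let those found through open edges form the next generation. No edge is tested twice, so the generations obey \eqref{eq:step}. This is the representation of \cite{La09}, and it gives
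\[
R_t(x)=\#\{w\in V_x:d(A,w)<t\}.
\]
Making a set $U$ immune at the start amounts to deleting $U$ from the graph. If $\C$ denotes the union of the infinite open clusters, then $\Sv=\{A\cap\C\ne\emptyset\}$.

Apart from elementary probability and planar duality, we use two textbook facts.
\begin{itemize}
\item[(F1)] Bernoulli bond percolation on a connected, locally finite, transitive, amenable graph has almost surely at most one infinite cluster (\cite{BK}; see \cite[Chapter 7]{LP} for this form).
\item[(F2)] For a Galton--Watson process with offspring mean $\lambda>1$ and finite variance, the size of generation $t$ divided by $\lambda^t$ converges almost surely, and the limit is almost surely positive on survival \cite[Chapter I]{AN}.
\end{itemize}
Our graph is a Cayley graph of the abelian group $\Z^2\times\Z/N\Z$, so (F1) applies and $\C$ is a single cluster or empty. In \cite{ZZ}, this fact enters only in the proof of Theorem~\ref{thm:final1}.

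\subsection{Plan of the paper}
Section~\ref{sec:brw} contains two lemmas on the limiting branching random walk. In Section~\ref{sec:speed} we prove Theorem~\ref{thm:speed}(i) and construct the relay. Section~\ref{sec:prop} finds the density of the infinite cluster, completes the proof of Theorem~\ref{thm:speed}, and derives the other theorems.

\section{The Large $N$ Branching Limit}\label{sec:brw}

Consider the branching random walk in which a particle at $y$ is replaced by independent Poisson$(\lambda/5)$ numbers of children at each of the five sites $x$ with $|x-y|\le1$. Let $Z_t(x)$ be the number of particles at $x$ in generation $t$.

\begin{lemma}\label{lem:approx}
Fix $k,m\ge1$. Start the epidemic with $k$ infected individuals in $V_y$ and at most $N^{2/3}$ immune individuals in each village. Start $Z$ with $k$ particles at $y$. As $N\to\infty$, the total variation distance between $(I_t)_{t\le m}$ and $(Z_t)_{t\le m}$ tends to $0$, uniformly in $y$ and in the immune set.
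\end{lemma}

\begin{proof}
Translate $y$ to $0$. Along any fixed trajectory, only finitely many sites are involved and $S_t(x)=N-O(N^{2/3})$. So the law in \eqref{eq:step} tends to Poisson$(\lambda\tilde I_t(x)/5)$, and the probability of the trajectory converges, uniformly in the immune set, to its probability under $Z$. There are countably many trajectories, so Scheff\'e's lemma applies.
\end{proof}

Next we record the properties of $\ups$. The function $g$ is continuous on its compact domain. Substituting $t=v+r(1-v)$, $r\in[0,1]$, shows that $G$ is continuous too. Since $g$ increases strictly in $v$ and the range of $t$ shrinks as $v$ grows, $G$ increases strictly in $v$. Also $G(1,\phi)=h(a(\phi))$ and
\[
G(0,\phi)=\min_t\,(h(t)-t\log4)=-\log5<\log(\lambda/5).
\]
Hence $\ups>0$, and
\begin{equation}\label{eq:sign}
\begin{aligned}
G(v,\phi)&<\log(\lambda/5)&&\text{if }0\le v<\ups(\phi),\\
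G(v,\phi)&>\log(\lambda/5)&&\text{if }\ups(\phi)<v\le1.
\end{aligned}
\end{equation}
These strict inequalities persist under small changes of $\phi$, so $\ups$ is continuous on the circle. It follows that $\ups_*:=\min\ups>0$, and that $\tau$ is continuous and positively homogeneous, with $|x|\le\tau(x)\le|x|/\ups_*$.

Let $\mu_n(z)=EZ_n(z)$ when $Z$ starts from one particle at $0$. This is $(\lambda/5)^n$ times the number of $n$-step paths from $0$ to $z$ in $\Z^2$ with steps of norm at most one.

\begin{lemma}\label{lem:mean}
For each $\delta\in(0,1)$ there is $c>0$ such that, for all large $n$ and all $z\in\Z^2$,
\[
\mu_n(z)\ge e^{cn}\ \text{ if }\tau(z)\le(1-\delta)n,\qquad
\mu_n(z)\le e^{-cn}\ \text{ if }\tau(z)\ge(1+\delta)n .
\]
\end{lemma}

\begin{proof}
If $|z|>n$, then $\tau(z)>n$ and $\mu_n(z)=0$, so assume $|z|\le n$. A nonzero step changes the sum and the difference of the two coordinates by freely chosen signs. Sorting paths by their number $i$ of nonzero steps gives
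\[
\mu_n(z)=\Bigl(\frac\lambda5\Bigr)^n\sum_i\binom ni\binom{i}{(i+z_1+z_2)/2}\binom{i}{(i+z_1-z_2)/2},
\]
where $|z|\le i\le n$ and $i\equiv|z|\pmod 2$. Put $v=|z|/n$ and $\phi=\arg z$ (any $\phi$ if $z=0$). The numbers $|z_1\pm z_2|$ are $|z|$ and $(1-2a(\phi))|z|$ in some order. By the bounds
\[
(i+1)^{-1}e^{-ih(j/i)}\le\binom ij\le e^{-ih(j/i)},
\]
the $i$th summand is $\exp(-ng(i/n,v,\phi)+O(\log n))$. Each $t\in[v,1]$ is within $2/n$ of an admissible $i/n$, and $g$ is uniformly continuous. Therefore
\[
n^{-1}\log\mu_n(z)=\log(\lambda/5)-G(v,\phi)+o(1),
\]
uniformly in $z$. Now apply \eqref{eq:sign} on the compact sets $\{0\le v\le(1-\delta)\ups(\phi)\}$ and $\{(1+\delta)\ups(\phi)\le v\le1\}$.
\end{proof}

\section{Spreading Speed}\label{sec:speed}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(i)]
The expected number of open self-avoiding paths of length $n$ from $V_0$ to $V_x$ is at most $N\mu_n(x)$. Let $t_k=\lfloor|x_k|(\ups(\phi)^{-1}-\eps)\rfloor$. Since $\tau(x_k)/|x_k|\to\ups(\phi)^{-1}$, there is $\delta\in(0,1)$ with $\tau(x_k)\ge(1+\delta)t_k$ for large $k$. By Lemma~\ref{lem:mean},
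\[
P(R_{t_k}(x_k)>0)\le N\sum_{|x_k|\le n<t_k}\mu_n(x_k)\le N\sum_{n\ge|x_k|}e^{-cn}\longrightarrow0 .
\]
Conditioning on an event of fixed positive probability does not affect this limit.
\end{proof}

\subsection{The lower bound: a relay}

\begin{prop}\label{prop:relay}
For every $\eta>0$ there are $K$, $N_1$ and $r$ such that the following holds for all $N\ge N_1$ and $|x|\ge r$. Let $B\subset V_0$ have $K$ members, and let $U$ be a set of at most $\sqrt N$ individuals, disjoint from $B$. Then, with probability at least $1-\eta$, there is an open path from $B$ to $V_x$ that avoids $U$ and has length at most $(1+\eta)\tau(x)$.
\end{prop}

We need a contour estimate, which we prove after the proposition.

\begin{lemma}\label{lem:contour}
Let $n\ge1$ and $q\in(0,1)$. Suppose that a random subset of $Q=\{0,\dots,n\}^2$ is declared \emph{bad}, and that
\begin{equation}\label{eq:bad}
P(\text{all points of }T\text{ are bad})\le q^{\#T}\qquad\text{for every }T\subset Q.
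\end{equation}
Let $W$ be the set of points of $Q$ that can be reached from $(0,0)$ by unit steps up or to the right, no step starting from a bad point. Then
\[
P\bigl((n,n)\notin W\bigr)\le\psi(q):=\sum_{\ell\ge1}2\ell\,3^\ell q^{\ell/4}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:relay}]
\emph{Step 1: one leg.} Choose $q\in(0,1)$ with $\psi(q)\le\eta$, and $\delta\in(0,1/2)$ with $(1-2\delta)^{-1}<1+\eta$. For an integer $m$, put
\[
s=(1-2\delta)m,\qquad F=\{z\in\Z^2:\tau(z)\le(1-\delta)m\}.
\]
Fix $m$ so large that
\begin{enumerate}
\item[(a)] $\mu_m(z)>1$ for all $z\in F$;
\item[(b)] $z\in F$ whenever $z\in\Z^2$, $u\in\mathbb{R}^2$, $|z-u|\le3$ and $\tau(u)\le s$;
\item[(c)] $\ups_*s\ge4$.
\end{enumerate}
Here (a) comes from Lemma~\ref{lem:mean}, and (b) from the homogeneity of $\tau$ and its uniform continuity on bounded sets.

The set $F$ is finite. By (a) and the law of large numbers, we can fix $K$ such that $Z$, started from $K$ particles at $0$, satisfies $Z_m(z)\ge K$ for all $z\in F$ with probability greater than $1-q$.

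Call a set of $K$ individuals in one village a \emph{seed}. Say that an epidemic started from a seed in $V_y$ \emph{succeeds} if it infects fewer than $\sqrt N$ individuals by time $m$ and $I_m(y+z)\ge K$ for all $z\in F$. By Lemma~\ref{lem:approx}, for all large $N$,
\begin{equation}\label{eq:leg}
P(\text{success})\ge1-q\quad\text{if each village has at most $N^{2/3}$ immune members.}
\end{equation}
None of these choices depends on $x$.

\emph{Step 2: the stations.} By lattice symmetry, assume $x_1\ge|x_2|$. Assume also $\tau(x)\ge2s$, and set
\[
n=\lceil\tau(x)/(2s)\rceil,\qquad u=x/(2n).
\]
Then $s/2\le\tau(u)\le s$, and so $u_1\ge|u|/2\ge\ups_*s/4\ge1$ by (c). Assign to $(i,j)\in Q=\{0,\dots,n\}^2$ the village at
\[
y(i,j)=\lfloor(i+j)u\rfloor+(0,\,i-j),
\]
where the floor is taken in each coordinate. We have $y(0,0)=0$ and $y(n,n)=x$. The map $y$ is injective: as $u_1\ge1$, the first coordinate determines $i+j$, and the second then determines $i-j$. By (b), the increments $y(i+1,j)-y(i,j)$ and $y(i,j+1)-y(i,j)$ lie in $F$.

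\emph{Step 3: the relay.} Give the seed $B$ to the point $(0,0)$, and mark the members of $B\cup U$ as \emph{used}. Go through the points of $Q\setminus\{(n,n)\}$ in a fixed order in which $i+j$ is nondecreasing. Skip any point that holds no seed.

At a point that holds a seed, run a \emph{trial}. This is the epidemic started from the seed and run for $m$ generations, with all other used individuals treated as immune. Test edges one at a time, mark each newly infected individual as used, and abandon the trial as soon as it has infected at least $\sqrt N$ individuals. If the trial does not succeed, declare the point bad. If it succeeds at $(i,j)$, consider each of $(i+1,j)$ and $(i,j+1)$ that lies in $Q$ and has no seed yet. Give it a seed consisting of $K$ members of generation $m$ in its village.

We claim that, given everything revealed earlier, a trial fails with probability at most $q$. Every edge tested earlier has an endpoint in one of the generations $0,\dots,m-1$ of an earlier trial. Such an individual is used. It is not in the present seed, which is either $B$ or was taken from a generation $m$, and which has been immune in all trials since. So all edges among the present seed and the unused individuals are still untested.

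Moreover, a trial marks at most $2\sqrt N$ individuals, all in villages within distance $m$ of its start. Since $y$ is injective, no village ever has more than
\[
K+\sqrt N+2(2m+1)^2\sqrt N
\]
used members, and this is below $N^{2/3}$ for large $N$. The claim now follows from \eqref{eq:leg}.

Points without a trial are never bad, so successive conditioning gives \eqref{eq:bad}. The points that receive seeds form exactly the set $W$ of Lemma~\ref{lem:contour}. Hence $(n,n)$ receives a seed with probability at least $1-\eta$. By induction, each member of the seed at $(i,j)$ is joined to $B$ by an open path of length at most $(i+j)m$ that avoids $U$. Finally,
\[
2nm\le\frac{\tau(x)}{1-2\delta}+2m\le(1+\eta)\tau(x)
\]
once $|x|$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contour}]
Suppose $(n,n)\notin W$. View $Q$ as a planar grid, and let $W'$ be the component of $(n,n)$ in $Q\setminus W$. Since $W$ is connected, so is $Q\setminus W'$. The edges between $W$ and $W'$ therefore form a minimal cut separating $(0,0)$ from $(n,n)$. By planar duality, they are the edges crossed by a self-avoiding dual path that enters the square through its left or top side, leaves through its bottom or right side, and keeps $W$ on its right. Let $\ell$ be the length of this path.

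The first coordinate minus the second is a negative integer at the start of the path and a positive integer at its end. It rises by one at each step east or south, and falls by one at the other steps. So at least $\ell/2$ steps go east or south. Also, the starting value is at least $-\ell$, which leaves at most $2\ell$ starting points and at most $2\ell\,3^\ell$ possible paths.

A step east crosses an edge whose lower endpoint is in $W$ and whose upper endpoint is not. A step south crosses an edge whose left endpoint is in $W$ and whose right endpoint is not. In both cases the endpoint in $W$ is bad, and each point arises in this way at most twice. The path thus determines at least $\ell/4$ points that must all be bad. Sum \eqref{eq:bad} over the possible paths.
\end{proof}

\section{Proportion of Recovery}\label{sec:prop}

\subsection{The density of the infinite cluster}

Let $\rho(x)=\#(\C\cap V_x)/N$. Its law does not depend on $x$.

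\begin{prop}\label{prop:density}
For fixed $k\ge1$ and any set $B$ of $k$ individuals in one village,
\begin{equation}\label{eq:miss}
P(B\cap\C=\emptyset)\to(1-\iota)^k\qquad\text{as }N\to\infty .
\end{equation}
Consequently, $\rho(0)\to\iota$ in probability.
\end{prop}

\begin{proof}
Start the epidemic from $B$, and start $Z$ from $k$ particles at the same site. The extinction probability of $Z$ is $(1-\iota)^k$. By Lemma~\ref{lem:approx},
\[
\liminf_{N\to\infty}P(B\cap\C=\emptyset)\ge P(Z_t\equiv0)
\]
for every $t$. Letting $t\to\infty$ gives one half of \eqref{eq:miss}.

For the other half, fix $\eta\in(0,1)$ and take $K$ from Proposition~\ref{prop:relay}. On survival, $Z_t$ has exponentially many particles by (F2), and they occupy at most $(2t+1)^2$ sites. So there is a $t$ with
\[
P\bigl(\max_yZ_t(y)\ge K\bigr)>1-(1-\iota)^k-\eta .
\]
By Lemma~\ref{lem:approx}, for large $N$ the same lower bound holds for the event that generation $t$ of the epidemic contains a seed $B'$ and at most $\sqrt N$ individuals have been infected by time $t$.

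On this event, let $U$ consist of all individuals infected by time $t$ other than those in $B'$. No edge avoiding $U$ has been tested. By Proposition~\ref{prop:relay}, translated to the village of $B'$, the seed is connected to any given distant village with conditional probability at least $1-\eta$. Letting the distance tend to infinity, we see that $B'$, and hence $B$, meets $\C$ with conditional probability at least $1-\eta$. As $\eta$ is arbitrary, \eqref{eq:miss} follows.

The cases $k=1,2$ give $E(1-\rho(0))\to1-\iota$ and $E(1-\rho(0))^2\to(1-\iota)^2$. The last assertion follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:surv} and~\ref{thm:final1}]
For IC1, take $k=1$ in \eqref{eq:miss}. Under IC2, $\#A\ge k$ eventually for every $k$, so $q_N\to1$. This proves Theorem~\ref{thm:surv}.

Under IC1, on $\Sv$ the set of individuals ever infected is $\C$, by (F1). Hence, for all $x$,
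\[
P^*(|R_\infty(x)/N-\iota|>\eps)\le q_N^{-1}P(|\rho(0)-\iota|>\eps),
\]
and the right side tends to $0$.
\end{proof}

\subsection{From one path to the whole village}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(ii)]
Let $D_x$ be the largest of the following numbers: the finite distances $d(w,w')$ with $w,w'\in V_x$, and the sizes of the finite clusters that meet $V_x$. As a village is a finite set, $D_x<\infty$. For fixed $N$, the law of $D_x$ does not depend on $x$. We need nothing else about it.

Suppose that
\begin{equation}\label{eq:good}
\Sv\text{ occurs},\qquad d(V_0,V_x)\le T,\qquad D_x\le|x|,\qquad D_0+T+D_x<t .
\end{equation}
An open path from $V_0$ to $V_x$ has more than $|x|\ge D_x$ vertices, so it lies in $\C$. In particular, only members of $\C\cap V_x$ can be infected in $V_x$.

Conversely, take $w\in\C\cap V_x$ and $w_0\in A\cap\C$, and let a shortest open path from $V_0$ to $V_x$ run from $b_0$ to $b$. All four individuals lie in $\C$, which is connected by (F1). Therefore
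\[
d(w_0,w)\le d(w_0,b_0)+d(b_0,b)+d(b,w)\le D_0+T+D_x<t .
\]
So \eqref{eq:good} implies $R_t(x)/N=\rho(x)$.

Put $\eta=\frac12\eps\min(\iota,\ups_*)$, and fix $N\ge\max(N_1,K)$, with $N_1$ and $K$ from Proposition~\ref{prop:relay}. For a sequence $(x_k)$ with direction $\phi$, let
\[
t_k=\lfloor|x_k|(\ups(\phi)^{-1}+\eps)\rfloor,\qquad T_k=(1+\eta)\tau(x_k).
\]
Then $(t_k-T_k)/|x_k|\to\eps-\eta/\ups(\phi)>0$. Hence the last two conditions in \eqref{eq:good} hold for $(x_k,T_k,t_k)$ with probability tending to one. For large $k$, the second condition holds with probability at least $1-\eta$, by Proposition~\ref{prop:relay} with $U=\emptyset$. Thus
\[
\limsup_{k\to\infty}P\bigl(\Sv,\ |R_{t_k}(x_k)/N-\iota|>\eps\bigr)\le\eta+P(|\rho(0)-\iota|>\eps).
\]
To pass to $P^*$, divide by $q_N$ under IC1, and add $1-q_N$ under IC2. The resulting bound involves neither $\phi$ nor $(x_k)$. By Theorem~\ref{thm:surv} and Proposition~\ref{prop:density}, it converges as $N\to\infty$ to $\eta/\iota$ under IC1 and to $\eta$ under IC2. Both limits are at most $\eps/2$.
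\end{proof}

This completes the proof of the shape theorem.

\subsection{The ultimate proportion under IC2}

\begin{proof}[Proof of Theorem~\ref{thm:final2}]
As above, $R_\infty(x)/N=\rho(x)$ on $\Sv\cap\{D_x\le|x|\}$. The second assertion therefore follows from Theorem~\ref{thm:surv} and Proposition~\ref{prop:density}.

For the first assertion, let $L=\sum_{t\ge0}Z_t(0)$. Write $E_x$ for expectation when $Z$ starts from one particle at $x$, and set
\[
\sigma(x)=E_x\bigl[(1-\gamma)^L;\ Z\text{ dies out}\bigr].
\]
Conditioning on the first generation shows that $1-\sigma$ solves \eqref{eq:f}.

\emph{Uniqueness.} We first show that $L=\infty$ almost surely on survival. By Lemma~\ref{lem:mean}, $\mu_m(0)>1$ for some $m$. The descendants of a particle at $y$ whose ancestral lines are at $y$ every $m$ generations thus form a supercritical Galton--Watson process. It survives with a probability $c>0$ that does not depend on $y$. In that case $y$ is occupied infinitely often, and then so is $0$, by the conditional Borel--Cantelli lemma. Hence $P(L=\infty\mid Z_0,\dots,Z_t)\ge c$ whenever $Z_t\not\equiv0$, and L\'evy's zero--one law gives the claim.

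Now let $f:\Z^2\to[0,1]$ solve \eqref{eq:f}. Iterating the equation gives
\[
1-f(x)=E_x\Bigl[(1-\gamma)^{Z_0(0)+\dots+Z_{t-1}(0)}\prod_y(1-f(y))^{Z_t(y)}\Bigr].
\]
As $t\to\infty$, the integrand tends to $(1-\gamma)^L$ on extinction and to $0$ on survival. So $f=1-\sigma$.

\emph{Convergence.} We may choose $A$ uniformly among the subsets of $V_0$ of the given size, independently of the edges. Fix a set $B$ of $k\in\{1,2\}$ members of $V_x$, and let $\Gamma$ be the union of their clusters. Start $Z$ from $k$ particles at $x$. Lemma~\ref{lem:approx} gives, for each $l\ge0$,
\[
\liminf_{N\to\infty}P\bigl(\Gamma\text{ is finite},\ \#(\Gamma\cap V_0)=l\bigr)\ge P(Z\text{ dies out},\ L=l).
\]
By \eqref{eq:miss}, the sum over $l$ of the probabilities on the left converges to the sum of those on the right. So these probabilities converge in $\ell_1$. The set $A$ misses $l$ given members of $V_0$ with probability tending to $(1-\gamma)^l$. Consequently
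\[
P(\Gamma\text{ is finite},\ \Gamma\cap A=\emptyset)\to\sigma(x)^k .
\]
On $\Sv$, whose probability tends to one, (F1) shows that this is exactly the event that no member of $B$ is ever infected. The first two moments of $1-R_\infty(x)/N$ thus converge to $\sigma(x)$ and $\sigma(x)^2$, and the theorem follows.
\end{proof}

\end{document}
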